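\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,mathtools}

\newcommand{\levy}{L\'{e}vy }
\newcommand{\p}{{\mathbb P}}
\newcommand{\e}{{\mathbb E}}
\newcommand{\D}{{\mathrm d}}
\renewcommand{\a}{\alpha}
\newcommand{\bs}{\boldsymbol}
\newcommand{\qq}{{\bs q}}
\newcommand{\pii}{{\bs \pi}}
\newcommand{\mm}{{\bs m}}
\newcommand{\1}{{\bs 1}}
\newcommand{\ii}{{\rm i}}
\newcommand{\ind}[1]{\mbox{\rm 1}_{\{#1\}}}
\newcommand{\matI}{\mathbb{I}}
\newcommand{\wa}{\mathsf a}
\newcommand{\wb}{\mathsf b}
\newcommand{\wc}{\mathsf c}
\newcommand{\wu}{\mathsf u}
\newcommand{\wv}{\mathsf v}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]

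\begin{document}
\title[Splitting and all Wiener-Hopf factorizations]{Splitting, time reversal and all Wiener-Hopf factorizations of a Markov additive process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all factorizations of the matrix exponent of a Markov additive process into the exponents of two monotone processes. A family of rules for breaking ties between phases at the infimum is introduced, and each rule leads to splitting, time reversal and a Wiener-Hopf factorization. Conversely, every factorization comes from such a rule. Thus the factors always have the correct first passage laws, and they are unique up to scaling if and only if there are no ties. No killing, moment, regularity or non-lattice assumption is needed. The phase space may be countable, provided that the phase is recurrent and the killing rate is integrable. Neither of these two conditions can be dropped.
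\end{abstract}

\maketitle

\section{Introduction}
The Wiener-Hopf factorization of a \levy process has two sides. The direct side says that splitting of the path at its infimum factorizes the exponent, see~\cite{GP} and~\cite[Ch.\ VI]{bertoin}. The converse says that the exponent has no other factorization of this form, so that factors found by analysis or by guessing must describe the ladder processes. The converse is classical for killed processes. Without killing it was proved only recently, by D\"oring, Savov, Trottner and Watson~\cite{DSTW}.

For Markov additive processes (MAPs) with finitely many phases the direct side is well understood. Ivanovs~\cite{ivanovs} established splitting and time reversal at the infimum under phase-dependent killing and deduced the factorization; see also~\cite{kaspi,KP,DDK}. D\"oring, Trottner and Watson~\cite{DTW} obtained the factorization for all irreducible MAPs, killed or not. They needed the converse to identify the ladder processes of a MAP built from prescribed factors, and proved it in part, under additional assumptions. The purpose of this work is to settle the converse and to extend both sides to countable phase spaces. The literal analogue of the \levy statement turns out to be false, already for a fluid model with two phases. The direct side has to be enlarged first, and then the converse holds.

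\subsection{Overview of the results}
For a finite phase space we assume only that the phase is irreducible, and exclude the analogue of the zero \levy process. The main result is Theorem~\ref{thm:WH}.
\begin{itemize}
\item \emph{Splitting and time reversal}: The infimum may be attained in several phases. Section~\ref{sec:split} associates with every matrix $\theta$ with entries in $[0,1]$ a randomized time of the infimum at which the path splits and can be reversed. Finite phase space and $\theta\equiv1$ give~\cite[Prop.\ 3.1 and Thm.\ 4.1]{ivanovs}.
\item \emph{Wiener-Hopf factorization}:
\begin{itemize}
\item Each $\theta$ yields a factorization, with or without killing, and up to scaling \emph{there are no others}, see Theorem~\ref{thm:WH}. The factors always have the first passage laws of the process and its dual.
\item The factorization is unique up to scaling if and only if there are no \emph{ties}, and otherwise there is a continuum of them. In the finite case it is always unique up to a constant matrix, see Corollary~\ref{cor:unique}.
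\end{itemize}
\item \emph{Sharpness}: Section~\ref{sec:counter} shows that the converse can fail for a transient phase, and also for a null recurrent phase killed at a constant rate.
\item \emph{General phase spaces}: Section~\ref{sec:general} shows that a factorization of the potential kernel identifies the first passage laws for an arbitrary modulating process.
\end{itemize}
The proof of the converse has two steps. We show that every factorization of the exponent induces a factorization, by non-negative kernels, of an embedded Markov random walk. The latter must dominate a probabilistic one, and we show that it has no mass to spare.

\section{Preliminaries and notation}\label{sec:prelim}
Let $E$ be a finite or countable set with at least two elements. A MAP $(X,J)$ with $X_0=0$ evolves as follows. While $J=i$, the level $X$ moves as a \levy process $X^i$ with exponent $\psi_i(\a)=\log\e e^{\a X^i_1}$, $\a\in\ii\mathbb R$. At rate $q_{ij}$ the phase switches to $j\neq i$ and the level makes an independent jump distributed as $U_{ij}$. At rate $q_i\geq0$ the process is killed, and $\zeta$ is its life time. We require $\lambda_i:=q_i+\sum_{j\ne i}q_{ij}<\infty$. The \emph{exponent} of the MAP is the matrix
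\[\Psi_{ii}(\a)=\psi_i(\a)-\lambda_i,\qquad \Psi_{ij}(\a)=q_{ij}\e e^{\a U_{ij}},\quad i\neq j.\]
An exponent is \emph{descending} if its level process is non-increasing, and \emph{ascending} if it is non-decreasing. Should the switches accumulate, the process is stopped at that time. We write $\p_i$ for the law given $J_0=i$, $\Delta_{\bs w}$ for the diagonal matrix formed from a vector $\bs w$, and
\[\tau_x^-:=\inf\{t>0:X_t<x\},\qquad \tau_x:=\inf\{t>0:X_t>x\}.\]

Except in Section~\ref{sec:beyond}, the MAP to be factorized satisfies the following.
\begin{itemize}
\item[(A1)] The chain with rates $q_{ij}$ is irreducible and recurrent. Its invariant measure is denoted by $\pii$.
\item[(A2)] $\sum_i\pi_iq_i<\infty$.
\item[(A3)] If $\qq=\bs0$ then there is no function $g$ such that $X_t=g(J_t)-g(J_0)$ a.s.
\end{itemize}
For finite $E$ the first two conditions reduce to irreducibility. The third is needed already in the \levy case, because the zero exponent is the product of itself and any other exponent. The dual MAP has law $\hat\p$ and exponent $\hat\Psi=\Delta_\pii^{-1}\Psi^T\Delta_\pii$. It has the same killing rates and also satisfies (A1)--(A3).

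\begin{definition}\label{def:fact}
A factorization is a triple $(\hat K,\bs w,K)$, where $\hat K$ is an ascending exponent, $K$ is a descending exponent and $\bs w$ is a vector with positive entries, such that
\begin{equation}\label{eq:fact}
-\Delta_\pii\Psi(\a)=\hat K(\a)^T\Delta_{\bs w}K(\a),\qquad \a\in\ii\mathbb R.
\end{equation}
Its scalings are the triples $(\Delta_{\bs v}\hat K,(w_i/(u_iv_i))_i,\Delta_{\bs u}K)$ with all $u_i,v_i>0$.
\end{definition}
The factors may be killed or not, and they may be reducible. In each entry of~\eqref{eq:fact} all but at most two terms are transforms of non-negative measures, so convergence at $\a=0$ implies absolute convergence for all $\a$. Scaling only changes the speed of a factor process in each phase.

\subsection{Two facts about \levy processes}
We identify a finite measure $\mu$ with its transform $\int e^{\a x}\mu(\D x)$, so that products are convolutions.

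\begin{itemize}
\item[(L1)] Kill $X^i$ at an independent exponential time of rate $\lambda_i$ and cut its path at the last time of the infimum. A jump at that time goes to the first piece if negative, and to the second if positive. The two pieces are independent. Their increments have the laws $\phi_i^-$ of the infimum and $\phi_i^+$ of the supremum, and $\phi_i^-\phi_i^+=\lambda_i/(\lambda_i-\psi_i)$. Moreover, $-1/\phi_i^-$ and $-1/\phi_i^+$ are the exponents of a non-increasing and a non-decreasing \levy process, each killed at rate~1. See~\cite{GP} and~\cite[Ch.\ VI.2]{bertoin}.
\item[(L2)] Let $\psi\not\equiv0$ be the exponent of a possibly killed \levy process. Suppose that $-\psi=\hat\kappa\kappa=\hat\kappa'\kappa'$, where $\hat\kappa,\hat\kappa'$ are exponents of non-decreasing and $\kappa,\kappa'$ of non-increasing \levy processes, possibly killed. Then $\kappa'=c\kappa$ and $\hat\kappa'=\hat\kappa/c$ for some $c>0$. With killing this follows from~\cite[Thm.\ 45.2]{sato}, and without killing it is~\cite[Thm.\ 1]{DSTW}.
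\end{itemize}
Let $\Phi^\pm$ be the diagonal matrices with entries $\phi_i^\pm$, and put
\[E^\searrow:=\{i:\phi_i^+\{0\}>0\},\qquad E^\nearrow:=\{i:\phi_i^-\{0\}>0\}.\]
These are the phases in which $0$ is irregular for $(0,\infty)$ and for $(-\infty,0)$, respectively. In contrast to~\cite{ivanovs}, a compound Poisson phase belongs to both sets.

\subsection{The walk of sojourn infima}
A \emph{kernel} is an $E\times E$ matrix whose entries are countable sums of finite non-negative measures on $\mathbb R$. Multiplication of kernels is associative by Tonelli's theorem. When a kernel acts on a vector, its entries are replaced by their total masses. We put $R(M):=\sum_{n\geq0}M^n$.

Let $I_0,I_1,\ldots$ be the successive phases, let $N\leq\infty$ be the number of switches, and let $S_n$ be the infimum of $X$ during the sojourn in $I_n$. By (L1), $(S_n,I_n)$ is a Markov random walk with initial law $\Phi^-$ and step kernel
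\begin{equation}\label{eq:P}
P=\Phi^+\Pi\Phi^-,\qquad \Pi_{ij}:=\ind{i\neq j}\Psi_{ij}/\lambda_i.
\end{equation}
An embedding of this kind is used in~\cite{DM}. With the row vector $\mm:=(\pi_i\lambda_i)_i$ we have
\begin{equation}\label{eq:PsiP}
-\Delta_\pii\Psi=(\Phi^+)^{-1}\Delta_\mm(\matI-P)(\Phi^-)^{-1}.
\end{equation}
The vectors $\bs k:=\1-P\1$ and $\bs\gamma:=\mm-\mm P$ have entries $q_i/\lambda_i$ and $\pi_iq_i$.

Define the adjoint $M^*:=\Delta_\mm^{-1}M^T\Delta_\mm$. Then $P^*=\Phi^-\Pi^*\Phi^+$ is the step kernel of the sojourn suprema of the dual MAP. If $\qq\neq\bs0$ then both walks are eventually killed, by recurrence, which means that
\begin{equation}\label{eq:killed}
R(P)\bs k=\1,\qquad \bs\gamma R(P)=\mm.
\end{equation}

\begin{lemma}\label{lem:cycle}
Let $Z$ be the possibly defective increment of the walk between two successive visits to a fixed phase $i$. Its law is the same for $P$ and $P^*$. If $\qq=\bs0$ then $Z$ is proper and not a.s.\ zero.
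\end{lemma}
\begin{proof}
The product of the entries of $P$ along a cycle equals that of $P^*$ along the reversed cycle. This gives the first claim. Let $\qq=\bs0$, so that $Z$ is proper by (A1). Given the phases visited, $Z$ is a sum of independent jumps $U_{jl}$ and variables with laws $\phi_j^-\phi_j^+$. Every transition of positive rate lies on a cycle through $i$. Hence $Z=0$ a.s.\ forces all these variables to be constant. Then $|\lambda_j-\psi_j|\equiv\lambda_j$, so $\psi_j\equiv0$, and the constants $U_{jl}$ add up to zero along every closed path through $i$. Taking for $g(j)$ their sum along a path from $i$ to $j$ contradicts (A3).
\end{proof}

\section{Splitting and time reversal}\label{sec:split}
\subsection{Breaking ties}
A \emph{rule} is a matrix $\theta\in[0,1]^{E\times E}$. Its dual is $\hat\theta_{ij}:=1-\theta_{ji}$, and we write
\[\vartheta_{ij}(x):=\ind{x<0}+\theta_{ij}\ind{x=0}.\]
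Thus a step of size zero from $i$ to $j$ counts as a descent with weight $\theta_{ij}$. Given a sequence $(s_r,i_r)_{0\leq r\leq n}$ in $\mathbb R\times E$, define strictly upper triangular matrices by induction on $t-r$:
\begin{equation}\label{eq:weights}
\begin{gathered}
\wc_{rt}:=\ind{t=r+1}+\sum_{r<l<t}\wa_{rl}\wb_{lt},\\
\wb_{rt}:=\vartheta_{i_ri_t}(s_t-s_r)\wc_{rt},\qquad \wa_{rt}:=\wc_{rt}-\wb_{rt}.
\end{gathered}
\end{equation}
Put $\wv:=\sum_{l\geq0}\wb^l$ and $\wu:=\sum_{l\geq0}\wa^l$. All these matrices are non-negative, and their entries at $(r,t)$ depend only on the phases and increments between $r$ and $t$.

\begin{lemma}\label{lem:weights}
The weights have the following properties.
\begin{itemize}
\item[(i)] $\sum_{t=0}^n\wv_{0t}\wu_{tn}=1$.
\item[(ii)] If $\wc_{rt}>0$ then $s_l\geq s_r\vee s_t$ for $r<l<t$. The minimum of $s_r,\ldots,s_t$ equals $s_t$ if $\wv_{rt}>0$, and it equals $s_r$ if $\wu_{rt}>0$.
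\item[(iii)] Reading the sequence backwards and using the rule $\hat\theta$ interchanges $\wa$ with $\wb$, and $\wu$ with $\wv$.
\end{itemize}
\end{lemma}
\begin{proof}
With $\mathsf e_{rt}=\ind{t=r+1}$, the recursion gives $\matI-\mathsf e=(\matI-\wa)(\matI-\wb)$. Inverting, we get $\wv\wu=\sum_l\mathsf e^l$, which is (i). If $\wa_{rl}\wb_{lt}>0$ then $s_l\geq s_r\vee s_t$, and by induction all other values strictly between $r$ and $t$ are at least $s_l$. This proves the first claim of (ii). The others follow because $\wb$-steps do not go up and $\wa$-steps do not go down. For (iii), note that the dual rule gives the weight $1-\vartheta_{ij}(x)$ to a step of size $-x$ from $j$ to $i$.
\end{proof}

\subsection{Splitting at the infimum}
In the rest of this section $\qq\neq\bs0$, so that $N<\infty$ a.s. Apply~\eqref{eq:weights} to $(S_n,I_n)_{n\leq N}$ and, given the path, choose an index $T$ with
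\[\p(T=t\mid X,J)=\wv_{0t}\wu_{tN}.\]
By Lemma~\ref{lem:weights} this is a probability distribution and $S_T=\underline X:=\inf_{t<\zeta}X_t$. Put $\underline J:=I_T$ and cut sojourn number $T$ as in (L1). This divides the path into a \emph{pre-infimum} and a \emph{post-infimum} piece, the latter measured from the level $\underline X$. Each piece keeps the phase label of its part of this sojourn, even if that part has zero duration. For $\theta\equiv1$ the $\wa$-steps go strictly up, so the cut is at the last time of the infimum and $\underline J$ is the phase used in~\cite{ivanovs}.

For the dual MAP we apply the rule $\hat\theta$ to the negatives of the sojourn suprema, and cut the selected sojourn at the first time of its supremum. This defines $\overline X$, $\overline J$ and the pre- and post-supremum pieces under $\hat\p$.

\begin{proposition}\label{prop:split}
For every rule, the pre- and post-infimum pieces are independent given $\underline J=j$, and the law $\p_j^\uparrow$ of the latter does not depend on $J_0$. The same holds for the dual MAP at its supremum, with post-supremum law $\hat\p_j^\downarrow$.
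\end{proposition}
\begin{proof}
Let $\omega_t,\omega_t'$ be the pieces obtained by cutting sojourn number $t$. Given $t\leq N$ and $I_t=j$, they are independent by (L1), and the law $\mathbb Q_j$ of $\omega'_t$ depends only on $j$. The weight $\wv_{0t}$ is a function of $\omega_t$, and $\wu_{tN}$ is a function of $\omega_t'$. So for non-negative functionals $F,F'$,
\[\e_i(F(\omega_T)F'(\omega'_T);\underline J=j)=\Big(\sum_t\e_i(\wv_{0t}F(\omega_t);t\leq N,I_t=j)\Big)\mathbb Q_j(\wu_{0N}F').\]
This is the required product form. The dual case uses the time reversed form of~(L1).
\end{proof}

\subsection{Time reversal at the infimum}
A piece is \emph{reversed} by reading its phases and increments in the opposite order. For the whole path this gives $(X_{\zeta-}-X_{(\zeta-t)-},J_{(\zeta-t)-})$. For a non-negative functional $F$, let $\hat{\underline F}$ and $\hat{\overline F}$ be its values on the reversed pre-infimum and pre-supremum pieces.

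\begin{theorem}\label{thm:rev}
For every rule,
\begin{align*}
\pi_iq_i\e_i(\hat{\underline F};\underline J=j)&=c_j\hat\e_j^\downarrow(F;J_{\zeta-}=i),\\
\pi_iq_i\hat\e_i(\hat{\overline F};\overline J=j)&=c_j\e_j^\uparrow(F;J_{\zeta-}=i),
\end{align*}
where $c_j:=\sum_l\pi_lq_l\p_l(\underline J=j)=\sum_l\pi_lq_l\hat\p_l(\overline J=j)$. The right sides are read as zero if $c_j=0$.
\end{theorem}
\begin{proof}
We follow~\cite[Sec.\ 4]{ivanovs}. Under $\pi_iq_i\p_i$, the phases $i=i_0,\ldots,i_n=l$ and the sojourn lengths $t_0,\ldots,t_n$ of a complete path have density
\[\pi_iq_i\,q_{i_0i_1}\cdots q_{i_{n-1}i_n}\,q_l\,e^{-\sum_r\lambda_{i_r}t_r}.\]
This is also the density of the reversed sequences under $\pi_lq_l\hat\p_l$. The jumps at switches have matching laws, and a \levy path of fixed length is invariant in law under reversal. Hence reversal maps $\pi_iq_i\p_i(\cdot\,;J_{\zeta-}=l)$ to $\pi_lq_l\hat\p_l(\cdot\,;J_{\zeta-}=i)$. By Lemma~\ref{lem:weights}(iii) it also maps the random cut at the infimum to the random cut at the supremum. Proposition~\ref{prop:split} now gives
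\[\pi_iq_i\e_i(\hat{\underline F};\underline J=j,J_{\zeta-}=l)=\pi_lq_l\hat\p_l(\overline J=j)\,\hat\e_j^\downarrow(F;J_{\zeta-}=i).\]
Sum over $l$ to get the first identity. Taking $F=1$ and summing over $i$ shows that the two expressions for $c_j$ agree. The second identity is symmetric.
\end{proof}

\section{Ladder kernels}\label{sec:ladder}
\subsection{Construction}
In this subsection $P$ is any kernel with $P\1\leq\1$ and $\mm P\leq\mm$ for some positive $\mm$. A single phase is allowed. Let $\mathbf E_i$ refer to the corresponding walk started at $(0,i)$, let $N$ be its number of steps, and let $\bs k=\1-P\1$. Define
\[B^{(n)}_{ij}(\D x):=\mathbf E_i(\wb_{0n};n\leq N,S_n\in\D x,I_n=j),\qquad B_\theta:=\sum_{n\geq1}B^{(n)},\]
and define $A^{(n)},A_\theta$ from $\wa$ in the same way. The kernel $A_\theta$ is carried by $[0,\infty)$ and $B_\theta$ by $(-\infty,0]$. The Markov property turns~\eqref{eq:weights} into
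\begin{equation}\label{eq:rec}
\begin{gathered}
C^{(n)}=\ind{n=1}P+\sum_{0<r<n}A^{(r)}B^{(n-r)},\\
B^{(n)}=\vartheta\cdot C^{(n)},\qquad A^{(n)}=(1-\vartheta)\cdot C^{(n)},
\end{gathered}
\end{equation}
where the dot denotes entrywise multiplication by a density. Likewise $R(B_\theta)$ and $R(A_\theta)$ are the kernels formed from the weights $\wv_{0n}$ and $\wu_{0n}$, $n\geq0$. Summing~\eqref{eq:rec} and using Lemma~\ref{lem:weights}(i), we get
\begin{equation}\label{eq:AB}
A_\theta+B_\theta=P+A_\theta B_\theta,\qquad R(P)=R(B_\theta)R(A_\theta).
\end{equation}
Taking adjoints in~\eqref{eq:rec} and reflecting the level gives the same recursion for the reflected $P^*$ and the rule $\hat\theta$, with $A^*$ in the role of $B$ and $B^*$ in the role of $A$. We refer to this as \emph{duality}.

\begin{lemma}\label{lem:ladder}
For every rule the following hold.
\begin{itemize}
\item[(i)] $B_\theta\1\leq\1$ and $\mm A_\theta\leq\mm$. If $N<\infty$ a.s.\ then $\bs h:=R(A_\theta)\bs k$ satisfies $R(B_\theta)\bs h=\1$ and $\bs h=\1-B_\theta\1$.
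\item[(ii)] The walks with step kernels $P$ and $B_\theta$, started at the same point, have the same possibly defective law of level and phase at the first entrance to $(-\infty,x)$.
\item[(iii)] If $P=\Phi^+\Pi\Phi^-$ for some kernel $\Pi$, with $\Phi^\pm$ as in {\rm(L1)}, then
\begin{equation}\label{eq:K}
K_\theta:=(B_\theta-\matI)(\Phi^-)^{-1},\qquad \hat K_\theta:=(A_\theta^*-\matI)(\Phi^+)^{-1}
\end{equation}
are a descending and an ascending exponent.
\end{itemize}
\end{lemma}
\begin{proof}
(i) If $N<\infty$ a.s.\ then $\1=R(P)\bs k=R(B_\theta)\bs h$, and therefore $\1=\bs h+B_\theta\1$. In general, apply this to $sP$ with $s<1$, which multiplies $B^{(n)}$ by $s^n$, and let $s\uparrow1$. The bound on $A_\theta$ follows by duality.

(ii) We may start at $(0,i)$ and take $x\leq0$. Since the $B_\theta$-walk is non-increasing, its entrance law is
\[\sum_{t\geq1}\mathbf E_i\Big(\sum_{r<t}\wv_{0r}\wb_{rt}\ind{S_r\geq x>S_t};\,t\leq N,\,(S_t,I_t)\in\cdot\Big).\]
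If $\wv_{0r}\wb_{rt}>0$ then $S_r=\min_{l<t}S_l$, by Lemma~\ref{lem:weights}(ii). So the indicator may be replaced by that of the event that $S$ first enters $(-\infty,x)$ at time $t$. The sum over $r$ then equals $\wv_{0t}$. On this event $t$ is the only minimizer of $S_0,\ldots,S_t$, and Lemma~\ref{lem:weights} with $n=t$ gives $\wv_{0t}=1$.

(iii) For a finite measure $\mu$, the measure $\mu\phi_j^-$ is the potential of the killed non-increasing \levy process from (L1) with initial measure $\mu$. Once this process has entered $(-\infty,0)$ or $(-\infty,0]$, it stays there until killed. By the strong Markov property, the restriction of $\mu\phi^-_j$ to either half-line is $\mu'\phi_j^-$, where the entrance measure $\mu'$ is carried by $(-\infty,0]$. Since $\vartheta_{ij}$ is a convex combination of the indicators of these half-lines, $\vartheta_{ij}\cdot(\mu\phi_j^-)$ has the same form. Induction in~\eqref{eq:rec} now shows that
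\begin{equation}\label{eq:Gamma}
B_\theta=\Gamma\Phi^-,\qquad K_\theta=\Gamma-(\Phi^-)^{-1},
\end{equation}
where the kernel $\Gamma$ is carried by $(-\infty,0]$ and $\Gamma\1=B_\theta\1\leq\1$.

Hence $K_\theta$ is the exponent of a process which runs in \emph{stages}. In phase $j$ it follows the \levy process with exponent $-1/\phi_j^-$ up to the life time of the latter. It then makes a transition according to $\Gamma$, possibly to the same phase, or is killed with the remaining probability. The claim for $\hat K_\theta$ follows by duality.
\end{proof}

\subsection{Uniqueness}
We return to the kernel~\eqref{eq:P} and to the assumptions (A1)--(A3).

\begin{proposition}\label{prop:unique}
Let $A$ and $B$ be kernels carried by $[0,\infty)$ and $(-\infty,0]$, such that
\begin{equation}\label{eq:sol}
A+B=P+AB,\qquad \mm A\leq\mm,\qquad B\1\leq\1.
\end{equation}
Choose any rule with $B_{ij}\{0\}=\theta_{ij}(A_{ij}\{0\}+B_{ij}\{0\})$ for all $i,j$. Then $A=A_\theta$ and $B=B_\theta$. In particular, a solution of~\eqref{eq:sol} is determined by its atoms at zero.
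\end{proposition}
\begin{proof}
By the choice of $\theta$ we have $B=\vartheta\cdot(P+AB)$ and $A=(1-\vartheta)\cdot(P+AB)$. If $\sum_{r<n}A^{(r)}\leq A$ and $\sum_{r<n}B^{(r)}\leq B$, then~\eqref{eq:rec} gives $\sum_{r\leq n}C^{(r)}\leq P+AB$, and so the same two bounds hold with $n+1$. Hence
\[A':=A-A_\theta\geq0,\qquad B':=B-B_\theta\geq0.\]
All entries in~\eqref{eq:sol} are finite measures. Subtracting~\eqref{eq:AB}, we find
\begin{equation}\label{eq:diff}
A'+B'=A'B_\theta+AB'.
\end{equation}

\emph{The case $\qq=\bs0$.} A random walk with steps distributed as $Z$ from Lemma~\ref{lem:cycle} is a.s.\ unbounded below or a.s.\ unbounded above. In the first case the $P$-walk is a.s.\ unbounded below from every starting phase. In the second the $P^*$-walk is a.s.\ unbounded above. By duality we may assume the first case.

By Lemma~\ref{lem:ladder}(ii) the $B_\theta$-walk then passes below every level a.s. In particular $B_\theta\1=\1$, and so $B'=0$. Now~\eqref{eq:diff} gives $A'=A'B_\theta^n$ for all $n$. If $A'\neq0$, the right side charges $(-\infty,0)$ for some $n$, whereas $A'$ does not. Thus $A'=0$.

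\emph{The case $\qq\neq\bs0$.} The rows of $A$ need not be summable, so we apply~\eqref{eq:diff} to an approximation of $\1$. Take $\bs h$ from Lemma~\ref{lem:ladder}(i) and put $\bs\eta:=\bs\gamma R(B_\theta)$. By~\eqref{eq:killed} and~\eqref{eq:AB} we have $\bs\eta R(A_\theta)=\mm$, and hence $\bs\eta=\mm-\mm A_\theta$. The inequalities in~\eqref{eq:sol} therefore read
\[\mm A'\leq\bs\eta,\qquad \bs d:=B'\1\leq\bs h.\]
The vectors $B_\theta^n\1=\sum_{r\geq n}B_\theta^r\bs h$ and $A_\theta^n\bs h=\sum_{r\geq n}A_\theta^r\bs k$ are tails of convergent series, so they decrease to zero. By (A2) and dominated convergence,
\begin{equation}\label{eq:tail}
\mm A'B_\theta^n\bs h\leq\bs\eta B_\theta^n\bs h=\bs\gamma B_\theta^n\1\longrightarrow0,
\end{equation}
and these numbers are finite for all $n\geq0$.

Apply~\eqref{eq:diff} to $\bs f_n:=\sum_{r<n}B_\theta^r\bs h$, which increases to $\1$. Cancelling the finite common terms gives
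\[A'\bs h+B'\bs f_n=A'B_\theta^n\bs h+AB'\bs f_n.\]
By~\eqref{eq:tail} and monotone convergence,
\[A'\bs h+\bs d=A\bs d\leq A_\theta\bs d+A'\bs h.\]
Since $A'\bs h$ is finite, $\bs d\leq A_\theta\bs d$. Iterating, $\bs d\leq A_\theta^n\bs d\leq A_\theta^n\bs h\to\bs0$. Thus $B'=0$, and $A'=0$ by duality.
\end{proof}

\section{Wiener-Hopf factorization}\label{sec:WH}
Let $K_\theta$ and $\hat K_\theta$ be the exponents~\eqref{eq:K} built from the walk of sojourn infima.

\begin{theorem}\label{thm:WH}
Assume {\rm(A1)--(A3)}, where $\qq=\bs0$ is allowed.
\begin{itemize}
\item[(i)] For every rule, $(\hat K_\theta,\mm,K_\theta)$ is a factorization. If $\qq\neq\bs0$, the MAP with exponent $K_\theta$ has, just before killing, the law of $(\underline X,\underline J)$ under $\p$. The MAP with exponent $\hat K_\theta$ has, just before killing, the law of $(\overline X,\overline J)$ under $\hat\p$.
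\item[(ii)] Conversely, every factorization is a scaling of $(\hat K_\theta,\mm,K_\theta)$ for some rule with $\theta_{ii}=1$ for all $i$.
\item[(iii)] In every factorization $(\hat K,\bs w,K)$, the law of $(X_{\tau_x^-},J_{\tau_x^-})$ on $\{\tau_x^-<\infty\}$ is the same for $K$ as for $\Psi$, for all $x\leq0$ and all initial phases. The same is true of $\hat K$ and $\hat\Psi$ at the times $\tau_x$, $x\geq0$.
\end{itemize}
\end{theorem}
\begin{proof}
(i) By~\eqref{eq:AB} we have $\Delta_\mm(\matI-P)=(\matI-A_\theta^*)^T\Delta_\mm(\matI-B_\theta)$, and~\eqref{eq:PsiP} turns this into~\eqref{eq:fact}. By~\eqref{eq:Gamma}, the positions of the $K_\theta$-process at the ends of its stages form a walk with initial law $\Phi^-$ and step kernel $B_\theta$. If $\qq\ne\bs0$, its last position has the law $\Phi^-R(B_\theta)\Delta_{\bs h}$ with $\bs h=\1-B_\theta\1$. By the definition of $T$, the pair $(S_T,I_T)=(\underline X,\underline J)$ has the law $\Phi^-R(B_\theta)\Delta_{R(A_\theta)\bs k}$. The two laws agree by Lemma~\ref{lem:ladder}(i). The claim for $\hat K_\theta$ follows by duality.

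(ii) Scale the given factorization so that $\bs w=\mm$. We aim to scale it further so that
\begin{equation}\label{eq:defAB}
B:=\matI+K\Phi^-,\qquad A^*:=\matI+\hat K\Phi^+
\end{equation}
are kernels. Only the diagonal entries are in question. The entry $(i,i)$ of~\eqref{eq:fact} reads
\begin{equation}\label{eq:diag}
\hat K_{ii}K_{ii}=\frac1{\phi_i^+\phi_i^-}-\mu_i=1-\frac{\psi_i}{\lambda_i}-\mu_i,\qquad \mu_i:=\frac1{m_i}\sum_{l\neq i}m_l\hat K_{li}K_{li}.
\end{equation}
Here $\mu_i$ is a non-negative measure. Its mass is at most 1, because the left side is non-negative at $\a=0$. Hence $-\hat K_{ii}K_{ii}$ is the exponent of a possibly killed \levy process. Call the phase $i$ \emph{null} if this exponent vanishes identically.

Suppose that $i$ is not null. Apply~\eqref{eq:AB} and Lemma~\ref{lem:ladder} to the one-phase walk with step law $\phi_i^+\mu_i\phi_i^-$ and the rule $1$. This gives sub-probability measures $a_i$ on $(0,\infty)$ and $b_i$ on $(-\infty,0]$ such that
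\[\frac{a_i-1}{\phi_i^+}\cdot\frac{b_i-1}{\phi_i^-}=\frac1{\phi_i^+\phi_i^-}-\mu_i,\]
where the two fractions are an ascending and a descending \levy exponent. Compare this with~\eqref{eq:diag} using (L2). After multiplying the $i$th rows of $K$ and $\hat K$ by reciprocal constants, which preserves $\bs w=\mm$, we have $B_{ii}=b_i$ and $A^*_{ii}=a_i$.

If there are no null phases, then $A$ and $B$ are now kernels on the correct half-lines. They satisfy $B\1=\1+K(0)\1\leq\1$, and likewise $A^*\1\leq\1$, that is, $\mm A\leq\mm$. Multiply~\eqref{eq:fact} by $\Phi^+$ on the left and by $\Phi^-$ on the right. In view of~\eqref{eq:PsiP} this gives $\matI-P=(\matI-A)(\matI-B)$. Thus~\eqref{eq:sol} holds, and Proposition~\ref{prop:unique} yields $K=K_\theta$ and $\hat K=\hat K_\theta$. Since $A_{ii}\{0\}=0$, we may take $\theta_{ii}=1$.

It remains to exclude null phases. If $i$ is null, taking real parts in~\eqref{eq:diag} gives $\mu_i=\delta_0$. Then $\psi_i\equiv0$ and $\phi_i^\pm=\delta_0$. A \levy exponent which is not identically zero has isolated zeros, so $K_{ii}\equiv0$ or $\hat K_{ii}\equiv0$. The whole $i$th row of that exponent then vanishes, and the $i$th rows contribute nothing to~\eqref{eq:fact}. So the identity persists if, for every null $i$, we set the $i$th rows of both factors to zero and then put either $\hat K_{ii}=-1$ or $\hat K_{ii}=e^\a-1$. The measures $\mu_l$ of the other phases are unchanged. As in the previous paragraph, both choices give solutions of~\eqref{eq:sol}, with $B_{ii}=\delta_0$ and with $A_{ii}=0$ or $A_{ii}=\delta_1$. These two solutions are different but have the same atoms at zero, contradicting Proposition~\ref{prop:unique}.

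(iii) Scaling does not affect first passage laws, so by (ii) we may take $K=K_\theta$. Let $H_x$ and $H_x'$ be the laws in question for $\Psi$ and $K_\theta$, viewed as kernels. The sojourn in progress at $\tau_x^-$ is the first one with $S_n<x$. By the strong Markov property, $H_x\Phi^-$ is therefore the entrance law of $(S_n,I_n)$ to $(-\infty,x)$. In the same way, $H'_x\Phi^-$ is the entrance law of the $B_\theta$-walk with initial law $\Phi^-$. These laws agree by Lemma~\ref{lem:ladder}(ii). The transforms $\phi_j^-$ have no zeros, and so $H_x=H_x'$. The claim for $\hat K$ follows by duality.
\end{proof}

As in~\cite{ivanovs}, the times spent in the different phases are tracked by additional killing. Thus the theorem also covers $\Psi-\Delta_{\bs\beta}$ for every $\bs\beta\geq\bs0$ with $\sum_i\pi_i\beta_i<\infty$.

\subsection{Ties and uniqueness}
For $i\neq j$ we say that there is a \emph{tie} from $i$ to $j$ if, for some $n\geq1$, the event
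\begin{equation}\label{eq:tie}
\{S_n=S_0,\ I_n=j,\ S_l>S_0\text{ for }0<l<n\}
\end{equation}
has positive probability under $\p_i$.

\begin{corollary}\label{cor:unique}
Assume {\rm(A1)--(A3)}.
\begin{itemize}
\item[(i)] If there are no ties then the factorization is unique up to scaling. Otherwise there is a continuum of factorizations, no two of which are scalings of each other.
\item[(ii)] Up to scaling there is exactly one factorization with $\hat K_{ij}\{0\}=0$ for all $j\in E^\searrow$ and $i\neq j$. It corresponds to $\theta\equiv1$.
\item[(iii)] If $E$ is finite then any two factorizations are related by a constant invertible matrix $D$, namely $K'=DK$ and $\hat K'^T\Delta_{\bs w'}=\hat K^T\Delta_{\bs w}D^{-1}$.
\end{itemize}
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:WH}(ii) we need only consider rules with unit diagonal.

(i) Suppose that there are no ties, $\wc_{rt}>0$ and $S_r=S_t$. The walk does not go below this level between $r$ and $t$, so a.s.\ its successive visits to the level all occur in the same phase. Hence $I_r=I_t$, and~\eqref{eq:weights} uses only the diagonal of $\theta$.

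Now suppose that there is a tie from $i$ to $j$. On the event~\eqref{eq:tie}, Lemma~\ref{lem:weights} gives $\wv_{0n}=\wb_{0n}$, $\wu_{0n}=\wa_{0n}$ and $\wv_{0n}+\wu_{0n}=1$. So $(A_\theta+B_\theta)_{ij}$ has an atom at zero for every rule, and $\theta_{ij}$ can be read off from $(A_\theta,B_\theta)$. If two of our factorizations are scalings of each other, then $\matI-A^*_{\theta'}=\Delta_{\bs v}(\matI-A_\theta^*)$. The diagonal atoms at zero give $\bs v=\1$. Then $\bs u=\1$ as well, since both middle vectors equal $\mm$, and hence $\theta'_{ij}=\theta_{ij}$.

(ii) For $i\neq j$ we have $(A_\theta^*)_{ij}\{0\}=(\hat K_\theta)_{ij}\{0\}\,\phi_j^+\{0\}$. So the condition says that $A_\theta$ has no atoms at zero. This holds for $\theta\equiv1$, and by Proposition~\ref{prop:unique} it determines the solution.

(iii) Let $B^0$ be the matrix of the atoms of $B_\theta$ at zero. Let $H$ be the entrance kernel to $(-\infty,0)$ of the $P$-walk started at level zero. By Lemma~\ref{lem:ladder}(ii) and conditioning on the first step of the $B_\theta$-walk, $H=B_\theta-B^0+B^0H$. Therefore
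\[K_\theta=(\matI-B^0)(H-\matI)(\Phi^-)^{-1},\]
where only the constant matrix $\matI-B^0$ depends on $\theta$. Let $P_0$ be $P$ with the phase $i$ of Lemma~\ref{lem:cycle} deleted. Its spectral radius is less than~1, and
\[\det(\matI-P(\a))=(1-\e e^{\a Z})\det(\matI-P_0(\a)).\]
Since $Z$ is defective or not a.s.\ zero, $\Psi(\a)$ is invertible off a discrete set. Thus $\matI-B^0$ is invertible, which gives the first relation. The second follows from~\eqref{eq:fact} and continuity.
\end{proof}

Ties are usually easy to detect. Below, the zero process counts as compound Poisson.

\begin{proposition}\label{prop:ties}
A tie from $i$ to $j$ requires $i\in E^\searrow$ and $j\in E^\nearrow$. If no $X^l$ is compound Poisson, then for such $i\neq j$ there is a tie if and only if $q_{ij}\p(U_{ij}=0)>0$.
\end{proposition}
\begin{proof}
The laws $\phi_l^\pm$ are infinitely divisible with no drift. Their \levy measures are the restrictions of $\int_0^\infty t^{-1}e^{-\lambda_lt}\p(X^l_t\in\D x)\D t$ to the open half-lines, see~\cite[Thm.\ 45.2]{sato}. Such a law has an atom only if its \levy measure is finite~\cite[Thm.\ 27.4]{sato}, and then it has one at zero. A tie produces an atom of $(P^n)_{ij}$, which has $\phi_i^+$ and $\phi_j^-$ as convolution factors. This proves the first claim.

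If $X^l$ is not compound Poisson then $\phi_l^-\phi_l^+$ is diffuse~\cite[Prop.\ I.15]{bertoin}. The above \levy measures are then diffuse too, so $\phi_l^\pm$ have no atoms away from zero. Consequently $P^n$ is diffuse for $n\geq2$, and $P_{ij}\{0\}=\phi_i^+\{0\}\Pi_{ij}\{0\}\phi_j^-\{0\}$.
\end{proof}

So in the absence of compound Poisson phases, uniqueness up to scaling fails exactly in the third scenario of a phase switch at the infimum described in~\cite[Rem.\ 3.1]{ivanovs}. The simplest example is the fluid model with drifts $-1,+1$ and unit switching rates. For every $t\in[0,1]$ it has the factorization
\[-\begin{pmatrix}-1-\a&1\\1&-1+\a\end{pmatrix}=\begin{pmatrix}-1&1\\1-t&\a-1+t\end{pmatrix}^T\begin{pmatrix}-\a-t&t\\1&-1\end{pmatrix}.\]

\subsection{Related literature and comments}
In~\cite{DTW} two monotone MAPs with finitely many phases are called \emph{friends} if the product of their exponents as in~\eqref{eq:fact} is again an exponent, that of the \emph{bonding} MAP. Their sign convention corresponds to $-X$, and they allow any positive $\pii$ with $\pii\Psi(0)\leq\bs0$. For finite $E$ our proofs of Theorem~\ref{thm:WH} and Corollary~\ref{cor:unique} cover such $\pii$. Indeed, $\bs\gamma=-\pii\Psi(0)$ is non-negative with total mass $\pii\qq$. Thus $\pii$ is invariant if $\qq=\bs0$, and otherwise~\eqref{eq:killed} holds by irreducibility. Hence, whenever the bonding MAP is irreducible and satisfies (A3), the two friends give its first passage laws and those of its dual. If there are no ties, they are its ladder height processes up to scaling. This removes the need for the conditions on the factors imposed in~\cite[Sec.\ 5]{DTW}. The scalar theorem of~\cite{DSTW} is an input to our proof, through (L2).

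Factorizations of Markov random walks by strict and weak ladder epochs go back to~\cite{presman,AS}, and canonical factorization over a countable chain is studied in~\cite{brat}. For the rules $\theta\equiv0$ and $\theta\equiv1$, the recursion~\eqref{eq:rec} is the familiar one of Spitzer-Baxter theory. Identifying a probabilistic quantity as the minimal non-negative solution of a quadratic equation is also a standard device. For a Markov chain, Vigon~\cite{vigon} relates Wiener-Hopf factorization to LU factorization and observes that the latter need not be unique. The term Wiener-Hopf factorization is also used for the matrix equations of first passage in fluid and Brownian models, see~\cite{BRW,JP}. The uniqueness statements there concern those equations and not~\eqref{eq:fact}.

\section{Beyond the standing assumptions}\label{sec:beyond}
\subsection{Two counterexamples}\label{sec:counter}
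\begin{proposition}
Parts {\rm(ii)} and {\rm(iii)} of Theorem~\ref{thm:WH} become false if either recurrence or {\rm(A2)} is omitted and the other assumptions are kept. In the second case one may take $q_i=1$ for all $i$, or alternatively take the phase to be positive recurrent.
\end{proposition}
\begin{proof}
Let $E=\{1,2,\ldots\}$ and $X_t=J_t-J_0$. Let $L$ be a lower triangular matrix with non-positive off-diagonal entries and non-negative row sums. Suppose that $M:=L^T\Delta_{\bs w}L$ has non-positive off-diagonal entries and row sums $\rho_i\geq0$. For any positive $\pii$ put
\[\Psi_{ij}(\a)=-\frac{M_{ij}}{\pi_i}e^{\a(j-i)},\qquad K_{ij}(\a)=-L_{ij}e^{\a(j-i)},\qquad \hat K(\a)=K(-\a).\]
Then~\eqref{eq:fact} holds, $\pii$ is reversible for the rates $q_{ij}$, and $\pi_iq_i=\rho_i$. In both examples $\qq\neq\bs0$, so (A3) holds. We show that (iii) fails. Then so does (ii), because the proof that $K_\theta$ has the correct first passage laws uses neither recurrence nor (A2).

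First take $L_{nn}=1$, $L_{n,n-1}=-1$, all other entries zero, and $w_n=\pi_n=2^n$. The phase moves up at rate 2 and down at rate 1, where a move down from phase~1 means killing. Thus $\sum_i\pi_iq_i=2$, but the chain is transient. From phase 2 the event $\{\tau_0^-<\infty\}$ has probability $1/2$ for $\Psi$ and probability 1 for $K$.

The second example is a perturbation of Helmert's orthogonal matrix. Take $L_{nn}=n+1/n$, $L_{nj}=-1$ for $j<n$, and $w_n=1/(n(n+1))$. Since $\sum_{n>j}w_n=1/(j+1)$, we find
\[M_{ij}=-w_j/j\quad(i<j),\qquad M_{jj}=1+w_j(2+j^{-2}).\]
Consequently
\[r_j:=\sum_{i\neq j}|M_{ij}|\leq w_j+(j+1)^{-2}\leq2w_j,\qquad \rho_j=M_{jj}-r_j\geq1.\]
The jump chain of the rates $q_{ij}$ is irreducible and has the finite reversible measure $(r_j)$. So (A1) holds for every $\pii$, while (A2) fails. The choice $\pi_j=\rho_j$ gives $q_j=1$, and a summable $\pii$ gives positive recurrence. From phase $n$, the event $\{\tau_0^-<\infty\}$ has probability at most $r_n/M_{nn}\to0$ for $\Psi$, and probability $(n-1)/(n+1/n)\to1$ for~$K$.
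\end{proof}

\subsection{General phase spaces}\label{sec:general}
For a general modulating process, such as a diffusion, we do not construct or classify the factorizations. Part (iii) of Theorem~\ref{thm:WH}, however, survives if the factorization is stated for potentials instead of exponents. The proof uses the classical technique of balayage and does not need additivity.

Let $E$ be a Polish space and $-\infty\leq l<\infty$. Let $Y=(X,J)$ and $Y'=(X',J')$ be possibly killed right-continuous strong Markov processes on $(l,\infty)\times E$, with potential kernels $\cU$ and $\cV$. For a killed MAP one takes $l=-\infty$. A MAP without killing may be killed on leaving $(l,\infty)\times E$.

\begin{proposition}\label{prop:general}
Assume that $\cU g<\infty$ for some $g>0$ and that $X'$ is non-increasing. Suppose that $\cU=\cV\cW$, where $\cW$ is a non-negative transition kernel such that $\cW((y,j),\cdot)$ is carried by $[y,\infty)\times E$. Then for every $x>l$ the kernels $H_x$ and $H'_x$, giving the positions of $Y$ and $Y'$ at first passage below $x$, coincide.
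\end{proposition}
\begin{proof}
Let $O=(l,x)\times E$ and $\ell_t=\int_0^t\ind{Y_s\in O}\D s$. For $f\geq0$ put
\[f_n(z):=n\ind{z\in O}\,\e_z\int_0^\zeta e^{-n\ell_t}f(Y_t)\D t.\]
Since $O$ is open, $\ell_t>0$ exactly when $t>\tau_x^-$. The Markov property gives
\[\cU f_n(z)=\e_z\int_0^\zeta(1-e^{-n\ell_t})f(Y_t)\D t\ \uparrow\ H_x\cU f(z).\]
The functions $f_n$ and $\cW f_n$ vanish off $O$. Therefore
\[\cU f_n=\cV\cW f_n=H_x'\cV\cW f_n=H'_x\cU f_n\leq H'_x\cU f,\]
and so $H_x\cU\leq H'_x\cU$.

For $l<y<x$ the kernel $H'_y$ is carried by $O$, where $H_x$ is the identity. Since also $H_y'\cV\leq\cV$, we get
\[H'_y\cU f=H_y'H_x\cU f=\lim_nH'_y\cV\cW f_n\leq\lim_n\cV\cW f_n=H_x\cU f.\]
As $y\uparrow x$, the passage times below $y$ decrease to that below $x$. Hence $H'_y\cV\uparrow H'_x\cV$, and we conclude that $H_x'\cU=H_x\cU$.

From each starting point these measures are $\sigma$-finite, being dominated by $\cU$. Let $\cU^p$ be the $p$-resolvent of $Y$. The equation $\cU=\cU^p+p\,\cU\cU^p$ then gives $H'_x\cU^p=H_x\cU^p$. Apply this to a bounded continuous function, multiply by $p$ and let $p\to\infty$.
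\end{proof}

\end{document}
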